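\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\n}{\nabla}
\newcommand{\kmax}{\kappa_{\max}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A note on parallel chords and noncollapsing for Alexandrov immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lambert and M\"ader-Baumdicker that a compact, mean convex, Alexandrov immersed mean curvature flow is noncollapsed on both sides. The usual two-point calculation is replaced by one observation: where a ball touches the flow twice, the length of the chord in a fixed direction satisfies the heat equation. A single proposition then yields inner noncollapsing, outer noncollapsing and, without mean convexity, the preservation of the Alexandrov property.
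\end{abstract}
\maketitle

\section{Introduction}

A mean convex hypersurface is $\alpha$-noncollapsed if it can be touched at each point, from either side, by a ball of radius $\alpha/H$. For embedded mean curvature flow, estimates of this kind go back to White \cite{White} and Sheng--Wang \cite{ShengWang}, and they underlie the regularity theory of Haslhofer--Kleiner \cite{HK} and the surgery of Brendle--Huisken \cite{BH}. Andrews \cite{Andrews} found a direct proof by applying the maximum principle to a function of two points. His calculation was refined by Andrews--Langford--McCoy \cite{ALM} and Brendle \cite{Brendle}; a concise account is in \cite[Section 3]{Haslhofer}.

Lambert and M\"ader-Baumdicker \cite{LM} extended noncollapsing to the following class, which originates in \cite{Alexandrov} and in which Brendle \cite{BrendleAlex} had used two-point methods for minimal tori.

\begin{defn}
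An immersion $X:M^n\to\R^{n+1}$ of a closed manifold is \emph{Alexandrov immersed} if $M$ bounds a compact manifold $\Omega$ and $X$ extends to an immersion $G:\Omega\to\R^{n+1}$.
\end{defn}

In this note we reprove their main result, \cite[Proposition 4 and Theorem 7]{LM}:
\begin{center}
\emph{A mean curvature flow which starts Alexandrov immersed stays so. If it is also strictly mean convex, it is inner and outer $\alpha$-noncollapsed, with $\alpha$ independent of time.}
\end{center}
The precise statements are Proposition \ref{prop:alex} and Theorem \ref{thm:main}. Both come from the following principle, Proposition \ref{prop:balls}:
\begin{center}
\emph{Inscribed balls of radius $1/\Phi$ persist whenever $(\partial_t-\Delta)\Phi\geq|A|^2\Phi$.}
\end{center}

The idea is as follows. A ball of radius $1/\Phi$ fits at $x$ exactly when every chord leaving $x$, in a direction $-w$ and with length $\ell$, satisfies
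\[\Phi\,\ell-2\ip{\nu}{w}\geq0 .\]
When this is about to fail, we move $x$ and \emph{keep $w$ fixed}. Then $\ip{\nu}{w}$ solves the linearised flow equation, while $\ell$ turns out to be a supersolution of the heat equation at the point in question (Lemma \ref{lem:heat}). The product rule finishes the proof.

The proofs in \cite{Andrews,ALM,Brendle,LM} compute the time derivative and the three Hessian blocks of a function on $M\times M$, and then choose frames in which the terms combine. That calculation is not needed here. Since chords are intrinsic to $\Omega$, we also dispense with the further steps in \cite{LM}: the analysis of the singular boundary of the visible set, the continuity and viscosity comparison arguments, the second calculation for outer balls, and the separate strong maximum principle argument for the Alexandrov property.

Several ingredients are due to others. Andrews \cite{Andrews} noted that $H$ may be replaced by any positive solution of the linearised equation. The reflection that appears in Lemma \ref{lem:heat} is the one by which Brendle \cite{Brendle} chooses his frames. Indeed, along parallel chords his two-point function is $\ell/2$ times the expression above, and what we add is this factorisation and the equation for $\ell$. Heat-type equations for the gap between two nearly parallel sheets are classical, see for example \cite[Section 6]{ShengWang}. Colding--Minicozzi \cite{CM} recently studied the nearest-point distance between two flows, which need not be a supersolution of the heat equation. Finally, working with straight segments in $\Omega$, extending $\Omega$ in time through a collar, and using a stationary outer barrier are all ideas from \cite{LM}.

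\section{Notation}

Throughout, $M^n$ is closed and $X:M\times[0,T)\to\R^{n+1}$ is a smooth family of immersions with $\partial_tX=-H\nu$, whose time slices we call $M_t$. The shape operator is $Av=\n_v\nu$, with eigenvalues $\kappa_i\leq\kmax$ and orthonormal eigenvectors $e_i$. With $\Box=\partial_t-\Delta$, the standard evolution equations (see \cite[Section 3]{Huisken}, and recall $\Delta\nu=\n H-|A|^2\nu$) read
\begin{equation}\label{eq:evol}
\Box X=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box H=|A|^2H,\qquad \Box A^i_j=|A|^2A^i_j .
\end{equation}
In particular $H>0$ is preserved. The tensor maximum principle \cite[Section 9]{Hamilton}, applied to $\Phi\operatorname{Id}-A$, gives the usual pinching statement for any closed immersed flow:
\begin{equation}\label{eq:pinch}
\text{if $\Box\Phi\geq|A|^2\Phi$, then the inequality $\kmax\leq\Phi$ is preserved.}
\end{equation}
These facts hold for either choice of $\nu$, and we quote nothing else about the flow.

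An \emph{immersed domain} is a compact $(n+1)$-manifold $D$ with boundary, together with an immersion $G:D\to\R^{n+1}$. We give $D$ the pulled-back flat metric and identify its tangent spaces with $\R^{n+1}$. Its geodesics are the lifts of straight segments. A \emph{smooth family} $D_t$ consists of a fixed $D$ with immersions $G_t$ depending smoothly on $t$. By isotopy extension, this includes a compact domain moving smoothly in a fixed $(n+1)$-manifold immersed in $\R^{n+1}$.

A \emph{ball} in $D$ is a continuous lift of a closed Euclidean ball; it is then a closed geodesic ball of $D$. A \emph{ball at $x\in\partial D$} is a ball containing $x$. The lift of the open ball misses $\partial D$, so wherever a ball meets $\partial D$ the two are tangent and have the same outward normal. A \emph{chord} is a geodesic of length $\ell>0$ in $D$ with both ends on $\partial D$; it may touch $\partial D$ in between. For a chord from $x$ we write $-w$ for its unit direction and set
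\[\theta=\ip{\nu(x)}{w},\]
where $\nu$ is the outward normal. In a smooth family over a compact time interval, lifts of balls and segments are uniformly Lipschitz. So by Arzel\`a--Ascoli, a sequence of balls or chords whose sizes stay away from $0$ subconverges to a ball or chord.

\section{Preservation of inscribed balls}

We first express the existence of balls in terms of chords.

\begin{lemma}\label{lem:chords}
Let $D$ be an immersed domain.
\begin{enumerate}
\item[(i)] There is a ball of radius $r$ at $x\in\partial D$ if and only if $\ell\geq2r\theta$ for every chord from $x$.
\item[(ii)] Chords from $x$ satisfy $2\theta/\ell\leq\kmax(x)+O(\ell)$ as $\ell\to0$. This is uniform in $x$, and also in $t$ for a smooth family over a compact interval.
\end{enumerate}
In particular, $D$ has balls of some fixed radius at all of its boundary points.
\end{lemma}

\begin{proof}
(i) The open Euclidean ball of radius $r$ about $G(x)-r\nu(x)$ consists of the points $G(x)-sw$ with $|w|=1$ and $0<s<2r\theta$. If there is a ball of radius $r$ at $x$, a chord with $\ell<2r\theta$ would end in its interior, which is impossible. Conversely, a geodesic from $x$ with $\theta>0$ enters the interior of $D$ and continues until it meets $\partial D$. If this never happens before length $2r\theta$, the exponential map at $x$ lifts the open ball. The lift is $1$-Lipschitz, so it extends to the closed ball.

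(ii) As $\partial D$ is embedded in $D$, the other end $y$ of a short chord is close to $x$ in $\partial D$. Taylor's theorem gives $2\theta\ell=2\ip{G(x)-G(y)}{\nu(x)}\leq\kmax(x)\ell^2+O(\ell^3)$.

By (ii) and $\theta\leq1$, the ratio $2\theta/\ell$ is bounded above, so (i) gives the last claim.
\end{proof}

The next lemma is the key observation.

\begin{lemma}[Parallel chords]\label{lem:heat}
Let $N_t$ be a smoothly moving piece of hypersurface with unit normal $\mu$, mean curvature $H^N$ and normal speed $V\geq-H^N$. Let $w$ be a fixed unit vector and $\ell$ a smooth function near $(x_0,t_0)$ such that $Y=X-\ell w$ lies on $N_t$. Suppose that $\theta=\ip{\nu}{w}>0$ and $\mu(Y)=\nu-2\theta w$ at $(x_0,t_0)$. Then, at this point,
\[\n\ell=2w^\top\qquad\text{and}\qquad\Box\ell\geq0 .\]
\end{lemma}

\begin{proof}
Since $\ip{w}{\mu}=-\theta$, we have $0=\ip{\n_iY}{\mu}=\theta\,(\n_i\ell-2\ip{e_i}{w})$, which is the first claim. Hence the vectors $\n_iY=e_i-2\ip{e_i}{w}w$ are reflections of the $e_i$, and so form an orthonormal basis of $TN_{t_0}$. Differentiating $\ip{\n_iY}{\mu(Y)}=0$ and summing therefore gives $\ip{\Delta Y}{\mu}=-H^N$. As $\Box X=0$,
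\[\theta\,\Box\ell=\ip{\Box Y}{\mu}=V+H^N\geq0 .\qedhere\]
\end{proof}

\begin{proposition}\label{prop:balls}
Let $D_t$, $t\in[a,b]\subset[0,T)$, be a smooth family of immersed domains with boundary $M\sqcup N$, where $N$ may be empty. Suppose that $G_t|_M=X(\cdot,t)$ and that $N$ has outward normal speed at least $-H^N$. Let $\Phi>0$ be a smooth function on $M\times[a,b]$ with $\Box\Phi\geq|A|^2\Phi$. If $D_t$ has a ball of radius $1/\Phi(x,t)$ at every $x\in M$ when $t=a$, then the same is true for all $t\in[a,b]$.
\end{proposition}

\begin{proof}
Let $\nu$ point out of $D_t$. By Lemma \ref{lem:chords}(i) we must show that
\[F:=\Phi\ell-2\theta\]
is nonnegative on all chords starting on $M$. The initial balls give $\kmax\leq\Phi$ at time $a$, and hence at all times by \eqref{eq:pinch}. It suffices to treat $(1+\varepsilon+\varepsilon t)\Phi$ for every $\varepsilon>0$. So we may assume that
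\[\Box\Phi>|A|^2\Phi,\qquad \kmax<\Phi,\qquad F>0\ \text{ at time }a .\]

Suppose that some chord has $F\leq0$. By Lemma \ref{lem:chords}(ii) the lengths of such chords stay away from $0$, so there is an earliest one. Say it runs from $x_0$ to $y_0$ in direction $-w$, at time $t_0>a$. The required balls exist for $t<t_0$ and, by taking limits, for $t=t_0$. Thus $F\geq0$ for $t\leq t_0$, and our chord has $\Phi\ell=2\theta$.

This says that it is a chord of the ball of radius $1/\Phi$ at $x_0$. It therefore meets $\partial D$ only at its ends, and the outward normal of $\partial D$ at $y_0$ is that of the ball, namely
\[\mu=\nu-\Phi\ell w=\nu-2\theta w .\]
As $\theta>0$, both ends are transverse to $\partial D$. By the implicit function theorem, for $(x,t)$ near $(x_0,t_0)$ there is a chord from $x$ in the \emph{same} direction $-w$, ending near $y_0$, whose length $\ell(x,t)$ is smooth. Lemma \ref{lem:heat} applies to $\ell$, whether $y_0$ lies in $M$ or in $N$.

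On these chords $F$ is a smooth function of $(x,t)$ which is nonnegative for $t\leq t_0$ and vanishes at $(x_0,t_0)$. There we have $2\n\theta=2Aw^\top=A\n\ell$ and, by \eqref{eq:evol}, $2\Box\theta=2|A|^2\theta=|A|^2\Phi\ell$. So
\begin{align}
0&=\n F=\ell\,\n\Phi+(\Phi-A)\n\ell,\label{eq:first}\\
0&\geq\Box F=\ell\left(\Box\Phi-|A|^2\Phi\right)+\Phi\,\Box\ell-2\ip{\n\Phi}{\n\ell}.\label{eq:second}
\end{align}
On the right of \eqref{eq:second} the first term is positive and the second is nonnegative. By \eqref{eq:first} the third equals $\frac2\ell\ip{(\Phi-A)\n\ell}{\n\ell}\geq0$. This is a contradiction.
\end{proof}

\section{Preservation of the Alexandrov property}

From now on $M_0$ is Alexandrov immersed, bounding the immersed domain $\Omega_0$, and $\nu$ is the continuous choice of normal which initially points out of $\Omega_0$.

\begin{proposition}\label{prop:alex}
For every $t\in[0,T)$, $M_t$ bounds an immersed domain $\Omega_t$ with outward normal $\nu$. If $H>0$, the $\Omega_t$ may be taken to be a smooth, shrinking family of subdomains of $\Omega_0$.
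\end{proposition}

\begin{proof}
Fix $b<T$ and let $C$ be the maximum of $|A|^2$ on $M\times[0,b]$. Choose $K>\sqrt C$ such that $\Omega_0$ has balls of radius $1/K$ at all boundary points. Put $\Phi(t)=Ke^{Ct}$, so that $\Box\Phi\geq|A|^2\Phi$, and put $\delta=1/\Phi(b)$. Since $\delta|A|<1$, for each $a\in[0,b]$ the map
\[E_a(x,s)=X(x,a)+s\nu(x,a)\]
is an immersion of $M\times(-\delta,\delta)$. By the implicit function theorem and the compactness of $M\times[0,b]$, there is a $\tau>0$, independent of $a$, with the following property. For $a\leq t\leq\min\{a+\tau,b\}$ the flow lifts through $E_a$ to a smooth family of graphs $s=u(x,t)$ over $M$, with $u(\cdot,a)=0$.

Suppose that $\Omega_a$ has been constructed and has balls of radius $1/\Phi(a)\geq\delta$ at all boundary points, as is the case for $a=0$. A point at distance less than $\delta$ along the inward normal from $x$ then has $x$ as its unique nearest boundary point. So the normal geodesics identify $M\times(-\delta,0]$ with a collar in $\Omega_a$, on which the immersion is $E_a$. Replacing this collar by $\{-\delta<s\leq u(x,t)\}$, still immersed by $E_a$, defines a smooth family $\Omega_t$ bounded by $M_t$. By Proposition \ref{prop:balls} it has balls of radius $1/\Phi(t)$. We may therefore repeat the step, and we reach $b$ after finitely many steps.

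If $H>0$ then $u$ decreases in $t$, so $\Omega_t\subset\Omega_a\subset\Omega_0$. Then $\partial\Omega_t$ is the unique continuous lift of the flow to $\Omega_0$ starting at $\partial\Omega_0$. Hence the family is smooth in $t$ and does not depend on $b$.
\end{proof}

\section{Preservation of inner and outer noncollapsing}

An immersed hypersurface has no canonical outside. As in \cite{LM}, one is supplied by a barrier.

\begin{defn}
An \emph{Alexandrov comparison solution} is the boundary $N_t$ of a smooth family of immersed domains $\Psi_t$, such that $\Omega_0$ is a subdomain of the interior of $\Psi_0$ and $N_t$ has outward normal speed at least $-H^N$.
\end{defn}

\begin{defn}
Let $H>0$. We call $M_t$ \emph{inner $\alpha$-noncollapsed} if $\Omega_t$ has a ball of radius $\alpha/H(x,t)$ at every $x\in M$. We call it \emph{outer $\alpha$-noncollapsed with respect to $N_t$} if $\Omega_t$ lies in the interior of $\Psi_t$ and $\chi_t:=\Psi_t\setminus\operatorname{int}\Omega_t$ has a ball of that radius at every $x\in M$.
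\end{defn}

\begin{theorem}[Lambert--M\"ader-Baumdicker]\label{thm:main}
Let $M_0$ be a closed Alexandrov immersed hypersurface with $H>0$. There are a constant $\alpha>0$ and a stationary Alexandrov comparison solution $N$, both depending only on the initial data, such that for all $t\in[0,T)$, $M_t$ is inner $\alpha$-noncollapsed and outer $\alpha$-noncollapsed with respect to $N$. On either side, any $\alpha$ which works at $t=0$ works for all $t$.
\end{theorem}

\begin{proof}
Let $\Psi$ be $\Omega_0$ with the collar $M\times[0,\eta]$ attached, immersed by $X(x,0)+s\nu(x,0)$. For small $\eta>0$ this is an immersed domain whose boundary $N$ has $H^N>0$, so $N$ is a stationary comparison solution. By Proposition \ref{prop:alex}, $\Omega_t\subset\Omega_0$ and $\chi_t=\Psi\setminus\operatorname{int}\Omega_t$ are smooth families of immersed domains, with boundaries $M$ and $M\sqcup N$. By Lemma \ref{lem:chords}, for some $\alpha>0$ both have balls of radius $\alpha/H$ along $M$ at time $0$. Now apply Proposition \ref{prop:balls} to each family, with the same positive function $\Phi=H/\alpha$.
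\end{proof}

\begin{remark}
Proposition \ref{prop:balls} does not need $N$ to be stationary. The outer constant is therefore preserved with respect to any comparison solution within which $\Omega_t$ moves smoothly.
\end{remark}

\section{An application}

The sharp inscribed radius estimate in \cite{Brendle,LM} uses a differential inequality with an extra gradient term. It is not needed for Theorem \ref{thm:main}, but it can be read off from the same two lines.

\begin{cor}
Let $D_t$ be as in Proposition \ref{prop:balls}, with $\nu$ pointing outward, and let $1/Z(x,t)$ be the radius of the largest ball at $x\in M$. Suppose that $Z>\kmax$ at $(x_0,t_0)$, where $t_0>a$. Let $\Phi$ be any smooth function with $\Phi\geq Z$ near this point for $t\leq t_0$, and with equality at the point. Then, at $(x_0,t_0)$,
\[\Box\Phi\leq|A|^2\Phi-2\sum_{i=1}^n\frac{(\n_i\Phi)^2}{\Phi-\kappa_i}.\]
\end{cor}

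\begin{proof}
By Lemma \ref{lem:chords}, $Z$ is the supremum of $2\theta/\ell$ over chords from $x$, and it is attained at $(x_0,t_0)$. The maximising chord has $F=0$, while $F\geq0$ on nearby chords for $t\leq t_0$. So $\Box\ell\geq0$, \eqref{eq:first} and \eqref{eq:second} hold as before. Substitute $\n_i\ell=-\ell\,\n_i\Phi/(\Phi-\kappa_i)$ from \eqref{eq:first} into \eqref{eq:second} and divide by $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov} A.~D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. \textbf{58} (1962), 303--315.

\bibitem{Andrews} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{ALM} B. Andrews, M. Langford and J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 23--32.

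\bibitem{BrendleAlex} S. Brendle, \emph{Alexandrov immersed minimal tori in $S^3$}, Math. Res. Lett. \textbf{20} (2013), 459--464.

\bibitem{Brendle} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. \textbf{202} (2015), 217--237.

\bibitem{BH} S. Brendle and G. Huisken, \emph{Mean curvature flow with surgery of mean convex surfaces in $\R^3$}, Invent. Math. \textbf{203} (2016), 615--654.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, \emph{Distance between minimal surfaces and flows}, arXiv:2605.10589.

\bibitem{Hamilton} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Haslhofer} R. Haslhofer, \emph{Lectures on mean curvature flow}, arXiv:1406.7765.

\bibitem{HK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. \textbf{70} (2017), 511--546.

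\bibitem{Huisken} G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{LM} B. Lambert and E. M\"ader-Baumdicker, \emph{A note on Alexandrov immersed mean curvature flow}, J. Geom. Anal. \textbf{34} (2024), article 268. Statement numbers refer to the preprint arXiv:2206.14060.

\bibitem{ShengWang} W. Sheng and X.-J. Wang, \emph{Singularity profile in the mean curvature flow}, Methods Appl. Anal. \textbf{16} (2009), 139--155.

\bibitem{White} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. \textbf{13} (2000), 665--695.

\end{thebibliography}

\end{document}
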